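\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Asymmetry Is Optimal: Eigenvalue and Eigenvector Estimation\\ from Replicates with Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric low-rank $n\times n$ matrix is observed $K\ge2$ times in additive noise. The $K$ noise matrices are independent, but the entries of each depend on one another in an unknown way. We assume only that each noise matrix $H$ is centered, has $\|\E H^2\|\le\theta^2$, and obeys a Poincar\'e inequality with constant $O(\theta^2/n)$. We place the samples in one asymmetric block matrix and compute its eigen-decomposition, with no tuning and no bias correction.

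Every signal eigenvalue above $\theta/\sqrt{K-1}$ is then estimated at the optimal rate $\theta/\sqrt n$, and below this level no method can reliably detect the signal. The threshold for white Gaussian noise is $\theta/\sqrt K$, so unknown dependence costs exactly one sample. For a rank-1 signal we also find the exact asymptotic minimax accuracy of eigenvector estimation at every signal-to-noise ratio, and the asymmetric eigenvector attains it. By contrast, no function of the averaged matrix estimates the leading eigenvalue consistently. At the price of logarithmic factors, the eigenvalue bound extends to all sub-Gaussian noise, with no concentration or independence assumption on the entries.
\end{abstract}

\section{Introduction}

Suppose that a symmetric matrix $M^\star\in\R^{n\times n}$ of low rank is measured $K\ge2$ times:
\[
M_a=M^\star+H_a,\qquad a=1,\dots,K.
\]
Separate measurements can often be made independent. The errors within one measurement are typically dependent, and a few replicates are far too few to learn their joint law. How well can one then estimate the leading eigenvalue $\lambda$ and eigenvector $u$ of $M^\star$?

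The usual method diagonalizes the average $\bar M=K^{-1}\sum_aM_a$. For white Gaussian noise with $\|\E H_a^2\|=\theta^2$, it detects a rank-1 signal once $\lambda>\theta/\sqrt K$, and this is the best possible threshold \cite{BN,MRZ,PWBM}. Its eigenvalue, however, is biased. Chen, Cheng and Fan \cite{CCF} found that the bias disappears if two samples are kept apart in an asymmetric matrix. Their theory requires independent noise entries and a signal that exceeds the noise by a logarithmic factor, and they asked whether these restrictions can be removed. There is also a more basic doubt about the method. With two samples of white noise, the guarantee for the asymmetric eigenvalue starts only at $\lambda=\theta$ \cite{BCLL}, whereas averaging succeeds from $\theta/\sqrt2$ on. Asymmetry thus appears to waste information.

We show that nothing is wasted when the dependence is unknown. Form the $Kn\times Kn$ matrix
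\begin{equation}\label{eq:B}
B=\frac1{K-1}\begin{pmatrix}0&M_1&\cdots&M_1\\ M_2&0&\cdots&M_2\\ \vdots&&\ddots&\vdots\\ M_K&M_K&\cdots&0\end{pmatrix},
\qquad\text{and put}\qquad \theta_K=\frac{\theta}{\sqrt{K-1}}.
\end{equation}
For $K=2$ this is the dilation used in \cite{CCF}. In general it is a non-backtracking matrix with matrix weights, as in \cite{BC}, whose walks run over the samples. Informally, our results for noise obeying a Poincar\'e inequality are as follows.
\begin{enumerate}
\item The eigenvalues of $B$ estimate all signal eigenvalues above $\theta_K$ with error $O(\theta/\sqrt n)$ (Theorem~\ref{thm:value}). Every function of $\bar M$ has a worst-case error that does not vanish (Proposition~\ref{prop:avg}).
\item Below $\theta_K$, no test reliably detects the signal (Theorem~\ref{thm:detect}).
\item For a rank-1 signal with $\lambda>\theta_K$, the largest squared correlation with $u$ that any estimator can guarantee tends to
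\begin{equation}\label{eq:q}
q(\lambda,\theta)=\frac{K\big((K-1)\lambda^2-\theta^2\big)}{K(K-1)\lambda^2-\theta^2},
\end{equation}
and the leading eigenvector of $B$ attains it (Theorem~\ref{thm:vector}).
\end{enumerate}
Section~\ref{sec:ext} adds a non-asymptotic bound for an arbitrary noise law with enough moments. It depends on the law mainly through the inner product of two independent copies of the noise.

\section{Problem formulation}

\subsection{Models and assumptions}

\begin{assumption}\label{as:H}
The matrices $H_1,\dots,H_K$ are independent and symmetric, and each satisfies:
\begin{enumerate}
\item \textbf{(Zero mean)} $\E H_a=0$;
\item \textbf{(Variance)} $\|\E H_a^2\|\le\theta^2$;
\item \textbf{(Poincar\'e inequality)} $\operatorname{Var}f(H_a)\le\sigma^2\,\E\|\nabla f(H_a)\|_\F^2$ for all smooth $f$, where $\sigma^2=\Lambda\theta^2/n$ and $\Lambda\ge1$.
\end{enumerate}
\end{assumption}

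The laws of the $H_a$ are unknown. They may differ from one another and, as in \cite{CCF}, may depend on $M^\star$. No incoherence condition is imposed. Rectangular data reduce to this model by symmetric dilation.

\begin{remark}[Examples]
Condition 3 holds for Gaussian noise whose $n^2\times n^2$ covariance is arbitrary of norm at most $\sigma^2$, and for every $\sigma$-Lipschitz function of a standard Gaussian vector. It holds with $\Lambda=O(1)$ for a uniformly rotated matrix of norm $O(\theta)$. For any log-concave noise with covariance norm $O(\theta^2/n)$ it holds with $\Lambda=O(\log n)$ \cite{Kl}, and with $\Lambda=O(1)$ by the recently posted proofs of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BK}.
\end{remark}

We use some standard facts. Poincar\'e inequalities tensorize, and an $L$-Lipschitz map multiplies the constant by at most $L^2$. Condition 3 gives exponential moments and $\|\ip A{H_a}\|_{L^p}\lesssim p\sigma\|A\|_\F$. Haar measure on $SO(k)$ has Poincar\'e constant $O(1/k)$ in the Frobenius metric \cite[Chapter 5]{Me}.

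\subsection{Our goal}

Write $B=B^\star+N$, where $B^\star=(K-1)^{-1}(\one\one^\top-I_K)\otimes M^\star$ and $N$ is \eqref{eq:B} with $H_a$ in place of $M_a$. The matrix $B^\star$ is symmetric. Each eigenvalue $\mu$ of $M^\star$ gives it the eigenvalue $\mu$ once and the eigenvalue $-\mu/(K-1)$ with multiplicity $K-1$.

Let $\hat\lambda$ be an eigenvalue of $B$ with the largest real part, and let $v=(v_1,\dots,v_K)$ be a right eigenvector for it. Set
\[
\bar v=\frac1K\sum_av_a,\qquad \hat u=\bar v/\|\bar v\|.
\]
If $\hat\lambda$ is not real and simple, or if $\bar v=0$, set $\hat u=e_1$. We want to compare $(\hat\lambda,\hat u)$ with all other estimators. To this end, let $\mathcal P_n(\lambda)$ be the set of laws of $(M_1,\dots,M_K)$ for which $M^\star=\lambda uu^\top$ with a unit vector $u$, and Assumption~\ref{as:H} holds with given $\theta$ and $\Lambda$.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_\F$ for the Frobenius norm of a matrix or tensor, and $\rho(\cdot)$ for the spectral radius. The $(a,b)$ block of $N^\ell$ is $(N^\ell)_{ab}$. A \emph{word} of length $\ell$ is a sequence $c\in\{1,\dots,K\}^\ell$ with $c_s\ne c_{s+1}$ for all $s$, and $H_c=H_{c_1}\cdots H_{c_\ell}$.

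\section{Preliminaries}

\subsection{The Neumann series and outlying eigenvalues}

\begin{defn}
Let $\mathcal D$ be the union of the closed discs of radius $\delta$ around the eigenvalues of $B^\star$. We call $B$ \emph{$(R,\delta)$-accurate} if two conditions hold. Every eigenvalue $z$ of $B$ with $|z|\ge R$ lies in $\mathcal D$. Every connected component of $\mathcal D$ inside $\{|z|>R\}$ contains equally many eigenvalues of $B$ and of $B^\star$, counted with multiplicity.
\end{defn}

If $M^\star$ has rank at most $r$, there are at most $2r+1$ distinct discs. Accuracy then implies
\[
\big|\max\{\rho(B),R\}-\max\{\|M^\star\|,R\}\big|\le(4r+2)\delta.
\]
The next lemma, proved in Appendix~\ref{app:prelim}, is a form of the argument in \cite{Tao,CCF}. It needs no bound on $\|N\|$.

\begin{lem}\label{lem:neumann}
Let $V$ have orthonormal columns whose span contains the range of $M^\star$, and let $U=I_K\otimes V$. Suppose that $\rho(N)<R$ and $2\Delta\le\delta\le R$, where
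\[
\Delta=\sum_{\ell\ge1}R^{1-\ell}\|U^\top N^\ell U\|.
\]
Then $B$ is $(R,\delta)$-accurate. Suppose also that $M^\star=\lambda uu^\top$ with $\lambda>R+2\delta$. Then $\hat\lambda$ is real and simple, and $v$ can be scaled so that $\ip{\bar v}u=1$ and $\|U^\top(v-\one\otimes u)\|\le2\sqrt K\delta/\lambda$. Moreover, for each unit vector $x$ in the span of $V$,
\begin{equation}\label{eq:rank1}
|\hat\lambda-\lambda|\le\delta,\qquad \big|x^\top(\hat u-\ip{\hat u}uu)\big|\le2\delta/\lambda.
\end{equation}
\end{lem}

\subsection{Tensor contractions and cumulants}

Consider a finite multigraph without loops. Place at each vertex a tensor with one index, or \emph{leg}, for each incident edge. The \emph{value} of this network is the product of the tensors, summed over all indices. The following bound is standard; compare \cite{MS}.

\begin{lem}\label{lem:net}
Order the vertices, and call a leg incoming if it leads to an earlier vertex. View each tensor as a matrix from its incoming legs to its other legs. The absolute value of the network is at most the product of the spectral norms of these matrices. Each of these norms is at most the Frobenius norm of the tensor.
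\end{lem}
\begin{proof}
Contracting the first $j$ vertices gives a vector indexed by the edges that leave them. The next vertex acts on this vector by its matrix tensored with an identity. The initial vector is the scalar $1$, and the final one is the value.
\end{proof}

The Poincar\'e inequality enters mainly through the next lemma. It follows from a known variance bound for Appell polynomials \cite{LL} (see also \cite{KS}); we include the proof in Appendix~\ref{app:prelim}.

\begin{lem}\label{lem:cum}
Let $X$ be a centered random vector with Poincar\'e constant $\sigma^2$, and let $f$ be a linear function of $X$. For $k\ge1$, the joint cumulants satisfy
\[
\sum_{i_1,\dots,i_k}\kappa(f,X_{i_1},\dots,X_{i_k})^2\le(k!)^2\sigma^{2k}\,\E f^2.
\]
\end{lem}

\section{Perturbation analysis and optimality}

\subsection{Main results}

\subsubsection{A master bound}

\begin{thm}[\textbf{Powers of the noise}]\label{thm:master}
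Suppose that Assumption~\ref{as:H} holds. Let $\ell\ge1$, let $p\ge2$ be even, and assume
\begin{equation}\label{eq:range}
6(\ell p)^4\Lambda\,(\Lambda/n)^{1/24}\le1.
\end{equation}
Then for all unit vectors $x,y$ and all $a,b$, with a universal constant $C$,
\[
\big\|x^\top(N^\ell)_{ab}\,y\big\|_{L^p}\le C(\ell p)^{32}\Lambda^8\,\frac\sigma\theta\,\theta_K^\ell.
\]
\end{thm}

The proof is in Appendix~\ref{app:master}. What matters is the exact growth rate $\theta_K$ and the prefactor $\sigma/\theta=\sqrt{\Lambda/n}$. We have not optimized the polynomial factors.

\subsubsection{Eigenvalue perturbation and linear forms of eigenvectors}

\begin{thm}\label{thm:value}
Fix $K$, $r$ and $\varepsilon\in(0,1)$. There are $C,n_0$, depending only on these, with the following property. Let $n\ge n_0$, let $M^\star$ have rank at most $r$, and let Assumption~\ref{as:H} hold with $\Lambda\le n^{1/100}$. For $1\le t\le10\log n$, with probability at least $1-2e^{-t}$, the matrix $B$ is $(R,\delta)$-accurate with
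\[
R=(1+\varepsilon)\theta_K,\qquad\delta=Ct^{32}\Lambda^8\sigma.
\]
If $M^\star=\lambda uu^\top$ with $\lambda\ge(1+2\varepsilon)\theta_K$, then \eqref{eq:rank1} holds with the same probability for each fixed unit vector $x$.
\end{thm}

\begin{proof}
Let $V$ span $x$ and the range of $M^\star$. Put $\ell_0=\lceil\log^2n\rceil$, and let $p$ be the least even integer with $p\ge t$. For large $n$, condition \eqref{eq:range} holds for all $\ell<2\ell_0$. Theorem~\ref{thm:master}, used with second moments, gives $\E\|N^\ell\|_\F^2\le n^2\theta_K^{2\ell}$ for these $\ell$. By Markov's inequality, with probability at least $1-n^{-10}$,
\begin{equation}\label{eq:tail}
\|N^\ell\|\le\big((1+\varepsilon/2)\theta_K\big)^\ell
\end{equation}
for $\ell_0\le\ell<2\ell_0$. Submultiplicativity extends this to all $\ell\ge\ell_0$. On this event $\rho(N)<R$, and the terms with $\ell\ge\ell_0$ contribute at most $\sigma$ to $\Delta$.

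By Theorem~\ref{thm:master}, the sum of the other terms has $L^p$ norm at most a constant times $p^{32}\Lambda^8\sigma\sum_\ell\ell^{32}(1+\varepsilon)^{-\ell}$. It exceeds $e$ times this bound with probability at most $e^{-t}$. Since $\delta=o(\theta)$, Lemma~\ref{lem:neumann} applies.
\end{proof}

For bounded $\Lambda$, the eigenvalue error is $O_P(\theta/\sqrt n)$. This rate cannot be improved even for white Gaussian noise, where shifting $\lambda$ by $h$ changes the law by a Kullback--Leibler divergence of order $Knh^2/\theta^2$.

\paragraph{Comparison to averaging.} For white noise, the bias of the leading eigenvalue of $\bar M$ can be corrected. Under unknown dependence no correction exists.

\begin{prop}\label{prop:avg}
Fix $K\ge1$ and $\lambda,\theta>0$, and let $g=\frac12(\sqrt{\lambda^2+4\theta^2/K}-\lambda)$. For large $n$ and any function $T$, there is an instance on which $\big|T(\bar M)-\|M^\star\|\big|\ge g/3$ with probability at least $1/2$. In this instance $M^\star$ has rank at most $2$ and norm at least $\lambda$, and Assumption~\ref{as:H} holds with $\Lambda=2$.
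\end{prop}
\begin{proof}
We may assume that $T$ errs by less than $g/3$ on every such instance with zero noise. Take $M^\star=\lambda uu^\top$ and $H_a=uh_a^\top+h_au^\top$, with independent $h_a\sim\mathcal N(0,\theta^2(I-uu^\top)/n)$. Then $\bar M$ has rank $2$ and norm $\frac12\big(\lambda+(\lambda^2+4\|\bar h\|^2)^{1/2}\big)$, where $\bar h=K^{-1}\sum_ah_a$. This norm tends to $\lambda+g$ in probability. As $\bar M$ is itself a noiseless instance, $T(\bar M)$ is within $g/3$ of it.
\end{proof}

\paragraph{Comparison to earlier work.} The absence of bias in non-Hermitian outliers goes back to Tao \cite{Tao}. The statistical theory in \cite{CCF,CWC} assumes independent entries, and so do the sharp results for sparse matrix completion \cite{BCN} and for random splitting of one sample \cite{BCLQ}. The closest result is that of Bao, Cheong, Lee and Li \cite{BCLL}. They analyze the case $K=2$ at constant signal-to-noise ratio, including fluctuations, for noise $\Sigma X$ in which $X$ has independent entries and $\Sigma-I$ has fixed rank. Optimal estimation under dependent noise has been studied for rotationally invariant ensembles \cite{BCMS,DLM}. We know of no earlier sharp threshold or minimax result for replicates with an unrestricted dependence structure.

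\subsubsection{The detection threshold}

In the next two theorems $K,\lambda,\theta,\Lambda$ are fixed and $n\to\infty$. The \emph{risk} of a test of $\mathcal P_n(0)$ against $\mathcal P_n(\lambda)$ is the sum of its two worst-case error probabilities.

\begin{thm}[\textbf{Unknown dependence costs one sample}]\label{thm:detect}
\leavevmode
\begin{enumerate}
\item[(a)] If $\lambda>\theta_K$, the test that rejects when $\rho(B)>(\lambda+\theta_K)/2$ has risk tending to $0$.
\item[(b)] If $0<\lambda<\theta_K$ and $\Lambda$ exceeds a universal constant, the risk of every test stays bounded away from $0$.
\end{enumerate}
\end{thm}

Part (a) follows from Theorem~\ref{thm:value}. Part (b) is proved in Appendix~\ref{app:detect} by the second moment method, which was used for white noise in \cite{MRZ,PWBM}.

\subsubsection{Exact minimax eigenvector estimation}

Define $q(\lambda,\theta)$ by \eqref{eq:q} if $\lambda>\theta_K$, and let $q(\lambda,\theta)=0$ if $0<\lambda\le\theta_K$.

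\begin{thm}[\textbf{The asymmetric eigenvector is minimax}]\label{thm:vector}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\Lambda$,
\[
\liminf_{n\to\infty}\ \inf_{\mathcal P_n(\lambda)}\E\ip{\hat u}u^2\ge q(\lambda,\theta).
\]
\item[(b)] There is $\Lambda_0=\Lambda_0(K,\lambda/\theta)$ such that for $\Lambda\ge\Lambda_0$,
\[
\limsup_{n\to\infty}\ \sup_{\tilde u}\ \inf_{\mathcal P_n(\lambda)}\E\ip{\tilde u}u^2\le q(\lambda,\theta).
\]
Here $\tilde u$ ranges over all unit-vector estimators, which may know $\lambda$, $\theta$ and $\Lambda$.
\end{enumerate}
\end{thm}

The two parts are proved in Appendices~\ref{app:upper} and~\ref{app:lower}. The lower bounds in Theorems~\ref{thm:detect} and~\ref{thm:vector} both use identically distributed samples.

\subsection{Why asymmetry is optimal}

The $\ell$th power of the averaged noise contains all $K^\ell$ products of $\ell$ noise matrices. A product with two equal adjacent factors involves $\E H_a^2$, which is unknown and causes bias. The power $N^\ell$ keeps only the $K(K-1)^{\ell-1}$ words. We show that the vectors $H_cu$ are nearly orthogonal, whatever the dependence, and that their mean squared length is at most about $\theta^{2\ell}$. The Neumann series for the eigenvector therefore has squared length at most about
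\begin{equation}\label{eq:series}
1+\sum_{\ell\ge1}\frac{(\theta/\lambda)^{2\ell}}{K(K-1)^{\ell-1}}=\frac1{q(\lambda,\theta)}.
\end{equation}
This series converges exactly when $\lambda>\theta_K$.

One might hope to gain from the discarded products. Our least favorable noise prevents this. It makes each sample satisfy, asymptotically, the equation $M_a^2=\lambda M_a+\theta^2I$. Repeating a sample then produces nothing new, and the Bayes estimator turns out to be $\hat u$ itself.

\section{Extension: noise without concentration}\label{sec:ext}

\subsection{A bound for an arbitrary noise law}

We now drop Assumption~\ref{as:H}. Let $K=2$, $n\ge3$ and $m=4\lceil\log n\rceil$. Let $H_1,H_2$ be independent symmetric random matrices with $m$ finite moments, not both zero, and let $H_a'$ be an independent copy of $H_a$. With suprema over $a\in\{1,2\}$ and unit vectors $x,y$, define
\[
\nu=\sup\|x^\top H_ay\|_{L^m},\qquad
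\alpha=\sup\|\ip{H_ax}{H_a'x}\|_{L^m},\qquad
\tau=\sup\|\ip{H_a}{H_a'}\|_{L^m}.
\]

\begin{thm}\label{thm:free}
There is a universal constant $C$ with the following property. Let $M^\star$ have rank at most $r$, where $r\ge1$. If $R\ge C\sqrt\tau$ and $\delta:=Cr(\nu+\alpha/R)\le R$, then $B$ is $(R,\delta)$-accurate with probability $1-O(n^{-10})$. If also $M^\star=\lambda uu^\top$ with $\lambda>R+2\delta$, then \eqref{eq:rank1} holds with this probability for each fixed unit vector $x$.
\end{thm}

\subsection{Applications}

Suppose only that $\|\ip A{H_a}\|_{L^m}\le s\|A\|_\F$ for all $A$. Conditioning on $H_a'$ gives $\nu\le s$, $\alpha\le s^2\sqrt n$ and $\tau\le s^2n$. For $r\ll\sqrt n$ we may therefore take $R\asymp s\sqrt n$ and $\delta\lesssim rs$.

\medskip\noindent\textbf{Sub-Gaussian noise.} If $H_a$ is $\sigma$-sub-Gaussian as a vector in $\R^{n^2}$, we may take $s\asymp\sigma\sqrt{\log n}$. In the rank-1 case this gives $|\hat\lambda-\lambda|\lesssim\sigma\sqrt{\log n}$ once $\lambda\gtrsim\sigma\sqrt{n\log n}$. It is the Gaussian guarantee of \cite{CCF}, with both independence of the entries and incoherence removed.

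\medskip\noindent\textbf{Quadratic noise.} If the entries of $H_a$ are centered quadratic polynomials in Gaussian variables, with covariance norm $\sigma^2$, hypercontractivity gives $s\lesssim\sigma\log n$. The noise has this form in covariance estimation and in blind deconvolution with Gaussian design, the two dependent examples raised in \cite{CCF}.

\subsection{Proof of Theorem \ref{thm:free}}

Let $c$ be a word of length $\ell\ge2$, and let $p$ be even with $\ell p\le m$. We claim that for unit vectors $x,y$,
\begin{equation}\label{eq:overlap}
\|x^\top H_cy\|_{L^p}\le\alpha\,\tau^{\ell/2-1}.
\end{equation}
The power $(x^\top H_cy)^p$ is a contraction of $2p$ vectors of the form $H_ax$ or $H_ay$ and $(\ell-2)p$ matrices $H_a$. Let $T_a=\E\bigotimes_jX_j$, where $X_j$ runs over the factors that involve $H_a$. Adjacent factors come from different samples, so every summed index joins $T_1$ to $T_2$. Independence and the Cauchy--Schwarz inequality give $\E(x^\top H_cy)^p\le\|T_1\|_\F\|T_2\|_\F$. Since $\|T_a\|_\F^2=\E\prod_j\ip{X_j}{X_j'}$, H\"older's inequality proves \eqref{eq:overlap}. The same identity and $\|\E(H_ax)^{\otimes m}\|_\F\le\|\E H_a^{\otimes m}\|_\F$ show that $\alpha\le\tau$.

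Let $V$ span the range of $M^\star$ and the vector in \eqref{eq:rank1}, and put $\ell_0=m/4$. For $2\le\ell<2\ell_0$, choose an even $p$ with $m/2\le\ell p\le m$. By Markov's inequality, $|x^\top H_cy|\le(\alpha/\tau)(e^7\sqrt\tau)^\ell$ except with probability $e^{-7\ell p}\le n^{-14}$. Likewise $|x^\top H_ay|\le e^7\nu$. Take a union bound over these words and over $x,y$ among the coordinate vectors and the columns of $V$. Since $n\le e^{\ell_0}$, we obtain
\[
\|N^\ell\|\le(\alpha/\tau)(e^8\sqrt\tau)^\ell\qquad(\ell_0\le\ell<2\ell_0).
\]
As $\alpha\le\tau$, submultiplicativity extends this to all $\ell\ge\ell_0$. For $R\ge2e^8\sqrt\tau$ it follows that $\rho(N)<R$ and $\Delta\lesssim r(\nu+\alpha/R)$. Lemma~\ref{lem:neumann} completes the proof. \qed

\section{Discussions}

When the dependence in the noise is unknown, eigen-decomposition of an asymmetric arrangement attains the exact detection threshold, the optimal eigenvalue rate and the exact minimax eigenvector accuracy. Several questions remain.

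\medskip\noindent\textbf{Smaller noise classes.} The noise in Theorems~\ref{thm:detect}(b) and~\ref{thm:vector}(b) is not Gaussian, and its law depends on $u$. We do not know the exact threshold for Gaussian noise with unknown covariance, or what happens to detection at $\lambda=\theta_K$.

\medskip\noindent\textbf{Higher rank and rectangular matrices.} Our eigenvalue bounds cover these cases, but our exact optimality results do not.

\medskip\noindent\textbf{Finite samples.} The constants in Theorem~\ref{thm:value} are large. Sharper ones, together with the limiting law of $\hat\lambda$, would be needed for confidence intervals.

\appendix

\section{Proofs for preliminary facts}\label{app:prelim}

\subsection{Proof of Lemma \ref{lem:neumann}}

Write $B^\star=UDU^\top$ with $D$ symmetric. For $|z|\ge R$ we have $U^\top(z-N)^{-1}U=(I+E(z))/z$, where $\|E(z)\|\le\Delta/|z|\le1/2$. Hence $F(z)=z[(I+E(z))^{-1}-I]$ is holomorphic on $|z|>R$, and $\|F(z)\|\le2\Delta\le\delta$. Sylvester's identity gives
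\[
\det(z-B)=\det(z-N)\,\det\Big(\frac{I+E(z)}z\Big)\det\big(z-D+F(z)\big).
\]
The first two factors do not vanish. For $0\le s\le1$, every zero of $\det(z-D+sF(z))$ with $|z|\ge R$ lies in $\mathcal D$, because $D$ is symmetric. By the argument principle, the number of zeros in a component of $\mathcal D$ inside $\{|z|>R\}$ does not depend on $s$. This proves accuracy.

In the rank-1 case, $D$ has the simple eigenvalue $\lambda$ with eigenvector $U^\top(\one\otimes u)$, and its other eigenvalues are nonpositive. The disc around $\lambda$ thus contains exactly one eigenvalue of $B$, which is real by conjugation symmetry. All other eigenvalues have real part at most $R$, so this one is $\hat\lambda$. With $\xi=U^\top v$,
\begin{equation}\label{eq:v}
v=(\hat\lambda-N)^{-1}UD\xi.
\end{equation}
So $\xi\ne0$ and $(\hat\lambda-D+F(\hat\lambda))\xi=0$. The component of $\xi$ orthogonal to $U^\top(\one\otimes u)$ therefore has norm at most $\delta\|\xi\|/(\lambda-\delta)$. Since $\lambda>3\delta$, this is at most $2\delta/\lambda$ times the norm of the parallel component. Scale $v$ so that the parallel component is $U^\top(\one\otimes u)$. Then $\ip{\bar v}u=1$ and the stated bound on $U^\top(v-\one\otimes u)$ holds. Finally, $\hat u-\ip{\hat u}uu=(\bar v-u)/\|\bar v\|$ and $\|\bar v\|\ge1$, which gives \eqref{eq:rank1}. \qed

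\subsection{Proof of Lemma \ref{lem:cum}}

Define symmetric tensors $A_k(x)$ by
\[
\frac{e^{\ip tx}}{\E e^{\ip tX}}=\sum_{k\ge0}\frac{\ip{A_k(x)}{t^{\otimes k}}}{k!}
\]
for small $t$. Then $\E A_k(X)=0$ for $k\ge1$. For a symmetric tensor $T$ with slices $T_i$, we have $\partial_i\ip{A_k}T=k\ip{A_{k-1}}{T_i}$. The Poincar\'e inequality and induction give
\[
\E\ip{A_k(X)}T^2\le(k!)^2\sigma^{2k}\|T\|_\F^2.
\]
The cumulant tensor $T$ in the lemma has generating function $\E[fe^{\ip tX}]/\E e^{\ip tX}$, so $T=\E[fA_k(X)]$. Thus $\|T\|_\F^2=\E[f\ip{A_k(X)}T]\le k!\,\sigma^k\|f\|_{L^2}\|T\|_\F$. \qed

\section{Proof of Theorem \ref{thm:master}}\label{app:master}

We expand in cumulants and group consecutive pairings into ladders, as is done for band matrices in \cite{EK}. Breaks between ladders will cost powers of $\sigma$. For Gaussian matrices, the related fact that a small covariance suppresses crossing pairings underlies \cite{BBvH}.

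Rescale so that $\theta=1$; then $\sigma=\sqrt{\Lambda/n}\le1$. The case $\ell=1$ is the moment bound for linear functions, so let $\ell\ge2$ and $L=\ell p$.

\subsection{Expansion}

We have $(N^\ell)_{ab}=(K-1)^{-\ell}\sum_cH_c$, summed over words with $c_1=a$ and $c_\ell\ne b$. A term of the $p$th power consists of $p$ paths of $\ell$ \emph{letters}, which we number $1,\dots,L$ path by path. The \emph{color} of a letter is the index of its sample. The first and last letters of a path are \emph{end} letters and stand for vectors $H_{c_1}x$ and $H_{c_\ell}y$. The other letters are \emph{interior} and stand for matrices.

By the moment--cumulant formula, the expectation of the term is a sum over partitions $\pi$ of the letters. The summand $\operatorname{val}(\pi)$ is the value of a network. Its vertices are the blocks of $\pi$, carrying their cumulant tensors, and it has one edge for each two consecutive letters of a path. Only partitions into monochromatic blocks of size at least $2$ contribute. Consecutive letters have different colors, so the network has no loops. We write $\pi(s)$ for the block of the letter $s$.

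A given partition is compatible with at most $(K-1)^{L/2}$ colorings. To see this, color its at most $L/2$ blocks in the order of their smallest letters. If that letter starts a path, its color is $a$. Otherwise its color must differ from that of the preceding letter. Hence
\begin{equation}\label{eq:expand}
\E\big(x^\top(N^\ell)_{ab}y\big)^p\le(K-1)^{-L/2}\sum_\pi\max_{\text{colorings}}|\operatorname{val}(\pi)|.
\end{equation}

\subsection{Bounds for one block}

An \emph{interior pair} is a block of two interior letters. All other blocks are \emph{special}, and blocks of size at least $3$ are \emph{large}.

Consider a block with $j$ letters, $e$ of which are end letters. Apply Lemma~\ref{lem:cum} with $f$ ranging over the entries of one letter, chosen to be an end letter if possible. The map $H\mapsto Hx$ is a contraction, $\E\|H_ax\|^2\le1$, and $\E\|H_a\|_\F^2\le n$. So the Frobenius norm of the block is at most
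\begin{equation}\label{eq:block}
(j-1)!\,\sigma^{j-1}\quad\text{if }e\ge1,\qquad (j-1)!\,\sigma^{j-2}\sqrt\Lambda\quad\text{if }e=0.
\end{equation}
Thus a special block of size $2$ has norm at most $\sigma\le\sigma^{e/2}$. A large block has norm at most $\sigma^{e/2}(L\Lambda)^j\sigma^{j/6}$, because $j/2-1\ge j/6$.

An interior pair carries the tensor $\E H_a\otimes H_a$, with two legs at each letter. In any order of the blocks, its norm in Lemma~\ref{lem:net} is at most $\sqrt\Lambda$. There are two better bounds.
\begin{enumerate}
\item[(i)] If each letter has exactly one incoming leg, the norm is at most $1$. Indeed, $|\E\ip{(H_a\otimes I)\xi}{(I\otimes H_a)\zeta}|\le1$ for unit vectors $\xi,\zeta$, by Cauchy--Schwarz.
\item[(ii)] If the two letters have different numbers of incoming legs, we call the pair \emph{unbalanced}, and its norm is at most $\sigma$. If one leg is separated from the other three, use $\|\E(H_a\xi)\otimes H_a\|_\F\le\sigma$ for unit $\xi$. Otherwise one letter is separated from the other, and the matrix is the covariance of $H_a$, whose norm is at most $\sigma^2$.
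\end{enumerate}

\subsection{Ladders and a good order}

Write interior pairs as $\{s,t\}$ with $s<t$. Say that $\{s,t\}$ \emph{continues} $\pi(s-1)$ if $\pi(s-1)$ is an interior pair equal to $\{s-1,t-1\}$ or $\{s-1,t+1\}$. In that case $s-1$ is the smaller letter of $\pi(s-1)$. This relation splits the interior pairs into maximal chains, called \emph{ladders}. Since blocks are disjoint, the sign cannot change along a chain. So a ladder consists of \emph{rungs}
\[
\{s+i,\ t+\epsilon i\},\qquad0\le i<k,
\]
for one sign $\epsilon$. Rungs other than the first and the last are \emph{inner}. Each letter of an inner rung is joined to the previous rung and to the next one, and to nothing else.

Call the ladder \emph{free} if $X=\pi(s-1)$ is an interior pair. Then $X$ contains neither $t-1$ nor $t+1$, since the first rung $S=\{s,t\}$ does not continue it. Also, $X$ is not in this ladder, all of whose letters are at least $s$. As $X$ is adjacent to $S$, it is not an inner rung of any ladder.

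Give independent uniform labels in $[0,1]$ to all blocks except inner rungs. Label the inner rungs of a ladder by linear interpolation between its first and last rungs. Order the blocks by their labels. Then (i) applies to every inner rung.

Now consider a free ladder. Each of $\pi(t-1)$ and $\pi(t+1)$ either has its own independent label or is an inner rung of this ladder. In the second case it lies on the same side of $S$ as the last rung, and we replace it by that rung. This gives a set $Z$ of one or two independently labeled blocks, different from $X$ and $S$. If $X<S<Z$, then $s$ has an incoming leg and $t$ has none. If $X>S>Z$, then $t$ has two incoming legs and $s$ has at most one. Each event has probability at least $1/12$, so $S$ is unbalanced with probability at least $1/6$. If there are $g$ free ladders, some order therefore makes at least $g/6$ first rungs unbalanced. Fix such an order.

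\subsection{Summation}

Let $h$ be the number of ladders, $w$ the number of letters in large blocks, and $d_0$ the number of letters in special blocks. There are $2p$ end letters and at most $2h$ rungs that are not inner. Lemma~\ref{lem:net} gives
\[
|\operatorname{val}(\pi)|\le\sigma^p(L\Lambda)^w\Lambda^h\sigma^{(w+g)/6}.
\]
We have $d_0\le w+4p$. A ladder that is not free starts immediately after a letter of a special block, so $h\le g+d_0$. Hence $d:=h+d_0\le2(w+g)+8p$, and
\[
|\operatorname{val}(\pi)|\le\sigma^p(L\Lambda)^d\sigma^{(d-8p)_+/12}.
\]
The partition is determined by $d$ records. For each letter of a special block, record its position and the smallest letter of its block. For each ladder, record $(s,t,\epsilon,k)$. So at most $(3L^3)^d$ partitions have a given $d$. Put $Y=3L^4\Lambda$, and note that \eqref{eq:range} says $Y\sigma^{1/12}\le1/2$. The sum in \eqref{eq:expand} is then at most
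\[
\sigma^p\sum_{d\ge0}Y^d\sigma^{(d-8p)_+/12}\le3Y^{8p}\sigma^p.
\]
Taking $p$th roots proves the theorem. \qed

\section{Proof of Theorem \ref{thm:vector}(a)}\label{app:upper}

We may assume $\lambda>\theta_K$. Fix any sequence of laws in $\mathcal P_n(\lambda)$. For use in Appendix~\ref{app:lower}, we also treat the \emph{isotropic case}. By this we mean that $\|H_a\|$ is bounded by a constant and $\|\E H_a^2-\theta_0^2I\|\to0$ for all $a$, for some $\theta_0\in(0,\theta]$. In that case we show
\begin{equation}\label{eq:equality}
\E\ip{\hat u}u^2\to q(\lambda,\theta_0).
\end{equation}

\begin{lem}\label{lem:orth}
Let $c,c'$ be fixed words of lengths $\ell,k\ge1$. If $c\ne c'$, then $\E\ip{H_cu}{H_{c'}u}\to0$. Moreover $\E\|H_cu\|^2\le\theta^{2\ell}+o(1)$, and $\E\|H_cu\|^2\to\theta_0^{2\ell}$ in the isotropic case.
\end{lem}

\begin{proof}
The case $\ell=k=1$ is immediate. Otherwise rescale so that $\theta=1$, and expand each term of
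\[
\E\ip{H_cu}{H_{c'}u}=\sum_{i=1}^n\E\,(e_i^\top H_cu)(e_i^\top H_{c'}u)
\]
as in Appendix~\ref{app:master}. There are boundedly many partitions, and $n\sigma^2=\Lambda$ is fixed. So we may discard any partition whose value is $o(\sigma^2)$ uniformly in $i$.

Suppose that $\ell=1<k$; the case $k=1<\ell$ is symmetric. The first path is a scalar of variance at most $\sigma^2$. Let its block have $j$ letters, including $e\le j-1$ end letters of the second path. By Lemma~\ref{lem:cum} its norm is $O(\sigma^j)=O(\sigma^{3/2+e/2})$. By \eqref{eq:block}, every partition then has value $O(\sigma^{5/2})$.

Now let $\ell,k\ge2$. The Frobenius bounds \eqref{eq:block} give $O(\sigma^2)$ for every partition. They give $o(\sigma^2)$ if there is a large block or a pair with exactly one end letter. We also get $o(\sigma^2)$ if, for some interior pair $\{s,t\}$, the block $\pi(s-1)$ contains neither $t-1$ nor $t+1$. Indeed, placing $\pi(s-1)$ first and $\{s,t\}$ second makes this pair unbalanced. Discard all these partitions.

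In those that remain, the four end letters are paired with each other. Suppose the two letters carrying $e_i$ are not paired together. Then both end blocks have the form $\E(H_ae_i)\otimes(H_au)$. The squared norms of such a block sum over $i$ to at most $\sigma^2$. By Cauchy--Schwarz, the partition contributes $O(\sigma^2)$ in total.

Number the letters of the two paths $1,2,\dots$ and $1',2',\dots$. We may now assume that $\{1,1'\}$ is a block. Suppose that $\{1,1'\},\dots,\{j-1,(j-1)'\}$ are blocks, with $j\le\min\{\ell,k\}$. If $j$ is interior, its partner is an unused neighbor of $j-1$ or $(j-1)'$. So the partner is $j'$, which is then interior too. If $j$ ends the first path, then $j'$ is not interior, because its partner would come later in the second path and be adjacent to neither $j-1$ nor $(j-1)'$.

So the only remaining partition pairs $j$ with $j'$ for all $j$, which requires $c=c'$. Its sum over $i$ is $\E\|\tilde H_{c_1}\cdots\tilde H_{c_\ell}u\|^2$, where all $\ell$ factors are independent copies. Taking expectations one factor at a time finishes the proof.
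\end{proof}

Choose $\varepsilon\in(0,1)$ with $(1+2\varepsilon)\theta_K\le\lambda$, and put $R=(1+\varepsilon)\theta_K$ and $U=I_K\otimes u$. The proof of Theorem~\ref{thm:value} shows that, with probability tending to one, Lemma~\ref{lem:neumann} applies with $\delta=o(1)$. With the scaling of that lemma,
\[
\hat\lambda=\lambda+o_P(1),\qquad U^\top v=\one+o_P(1),\qquad\ip{\hat u}u^2=\frac1{1+\|\bar v-u\|^2}.
\]
Summing Theorem~\ref{thm:master} over coordinates gives $\E\|N^\ell U\|_\F^2=O(\ell^{64}\theta_K^{2\ell})$ for $1\le\ell\le\lceil\log^2n\rceil$. Together with \eqref{eq:tail}, this shows that $\sum_\ell R^{-\ell}\|N^\ell U\|=O_P(1)$. Expanding \eqref{eq:v} therefore gives $v=\sum_{\ell\ge0}\lambda^{-\ell}N^\ell U\one+o_P(1)$ in norm. Averaging the blocks, we get for each fixed $J$
\[
\bar v-u=y_J+O_P\big((R/\lambda)^J\big)+o_P(1),\qquad
y_J=\sum_{\ell=1}^J\frac{\lambda^{-\ell}}{K(K-1)^{\ell-1}}\sum_{c\text{ of length }\ell}H_cu,
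\]
where the $O_P$ term is uniform in $J$.

By Lemma~\ref{lem:orth} and \eqref{eq:series}, $1+\E\|y_J\|^2\le1/q(\lambda,\theta)+o(1)$. Jensen's inequality gives $\E(1+\|y_J\|^2)^{-1}\ge q(\lambda,\theta)-o(1)$. The function $y\mapsto(1+\|y\|^2)^{-1}$ is bounded and Lipschitz. Letting $n\to\infty$ and then $J\to\infty$ proves part (a).

In the isotropic case, $1+\E\|y_J\|^2$ tends to the $J$th partial sum of \eqref{eq:series} with $\theta_0$ in place of $\theta$. The gradient of $\|y_J\|^2$ in $(H_1,\dots,H_K)$ has bounded Frobenius norm, so its variance is $O(1/n)$. The same two limits give \eqref{eq:equality}. \qed

\section{Proof of Theorem \ref{thm:vector}(b)}\label{app:lower}

We construct a prior on $\mathcal P_n(\lambda)$ for which $\hat u$ is the Bayes estimator with high probability. Each sample will encode a random subspace tilted towards $u$. For $K=2$ this resembles the spiked model of canonical correlation analysis \cite{BHPZ,BG}.

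Put $\theta_1=\min\{\theta,\lambda\sqrt{K-1}\}$ and fix $\theta_0\in[\theta_1/2,\theta_1)$. Define $\eta\in(0,1/2)$, $k$ and $\gamma>0$ by
\[
\frac{1-2\eta}{\sqrt{\eta(1-\eta)}}=\frac\lambda{\theta_0},\qquad k=\lfloor\eta n\rfloor,\qquad\gamma=\frac{1-\eta}{2\eta}-\frac\eta{2(1-\eta)}.
\]
Draw $u$ uniformly from the sphere. Given $u$, draw independent orthogonal projections $P_1,\dots,P_K$ of rank $k$, with density proportional to $\exp(\gamma n\,u^\top Pu)$ relative to the uniform law.

\paragraph{Step 1: the model belongs to the class.} In this step $u$ is fixed. The variable $t=u^\top P_au$ has density proportional to $e^{-W}$ on $(0,1)$, where
\[
W(t)=-\Big(\frac k2-1\Big)\log t-\Big(\frac{n-k}2-1\Big)\log(1-t)-\gamma nt.
\]
The convex functions $W/n$ converge locally uniformly to a strictly convex function minimized at $1-\eta$. So $\bar t=\E t\to1-\eta$. By invariance under rotations fixing $u$,
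\[
\E P_a=\bar t\,uu^\top+\beta(I-uu^\top),\qquad\beta=\frac{k-\bar t}{n-1}\to\eta.
\]
Define $M_a=\omega(P_a-\beta I)$, with $\omega=\lambda/(\bar t-\beta)\to\lambda/(1-2\eta)$. Then $\E M_a=\lambda uu^\top$, and $H_a=\omega(P_a-\E P_a)$ is bounded. The eigenvalues of $\E H_a^2$ are $\omega^2\bar t(1-\bar t)$ and $\omega^2\beta(1-\beta)$, and both tend to $\theta_0^2$.

To check Condition 3, write $t=\cos^2\phi$ and $P_a=O(x_\phi x_\phi^\top+P')O^\top$. Here $x_\phi=u\cos\phi+u'\sin\phi$ for a fixed unit vector $u'\perp u$, and $P'$ is a fixed projection of rank $k-1$ that annihilates $u$ and $u'$. The matrix $O$ is Haar distributed on the rotations fixing $u$, and is independent of $\phi$. The Brascamp--Lieb inequality states that $\operatorname{Var}f\le\E[f'(t)^2/W''(t)]$. Since $W''\ge(k-2)/(t(1-t))$, it gives
\[
\operatorname{Var}f\le\frac{\E(\partial_\phi f)^2}{4(k-2)}.
\]
The projection $P_a$ is an $O(1)$-Lipschitz function of $(\phi,O)$. So $H_a$ has Poincar\'e constant $O(\omega^2/k)$. For large $n$ the model thus lies in $\mathcal P_n(\lambda)$, with a bound $\Lambda_0(K,\lambda/\theta)$ that is uniform in $\theta_0$.

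Apply Appendix~\ref{app:upper} with $\theta$ replaced by a number in $(\theta_0,\theta_1)$. It shows that \eqref{eq:equality} holds, and that with probability tending to one $\hat\lambda$ is real, simple and close to $\lambda$.

\paragraph{Step 2: the Bayes estimator.} The posterior density of $u$ is proportional to $\exp(\gamma n\,u^\top Su)$, where $S=\sum_aP_a$. Work in an eigenbasis of $S$, with eigenvalues $s_1\ge s_2\ge\cdots$. Sign changes show that the posterior mean of $uu^\top$ is diagonal. Exchanging coordinates $1$ and $j$ shows that the posterior mean of $u_1^2-u_j^2$ is an integral of
\[
(u_1^2-u_j^2)\sinh\big(\gamma n(s_1-s_j)(u_1^2-u_j^2)/2\big)\ge0
\]
against a positive weight. So a top eigenvector of $S$ maximizes the posterior mean of $\ip{\tilde u}u^2$.

\paragraph{Step 3: the Bayes estimator is $\hat u$.} We use an identity of Ihara--Bass type. The eigenvalues of $M_a$ are $m_+=\omega(1-\beta)$ and $m_-=-\omega\beta$, and
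\[
|m_-|\to\theta_0\sqrt{\eta/(1-\eta)}<(K-1)\lambda.
\]
Let $z$ be real with $\zeta=(K-1)z>|m_-|$, and put $f_\pm=m_\pm/(\zeta+m_\pm)$. With $y=\sum_av_a$, the equation $Bv=zv$ reads $M_a(y-v_a)=\zeta v_a$, that is,
\[
v_a=\big(f_-I+(f_+-f_-)P_a\big)y\qquad\text{for all }a.
\]
Summing over $a$, we see that $v\mapsto y$ is a bijection from $\ker(B-z)$ to $\ker(S-\mu(z))$, where
\[
\mu(z)=\frac{1-Kf_-}{f_+-f_-}.
\]
So, with probability tending to one, $\hat u$ is an eigenvector of $S$ with simple eigenvalue $\mu(\hat\lambda)$. The function $\mu$ is continuous and tends to $+\infty$ with $z$. A larger eigenvalue of $S$ would therefore give a real eigenvalue $z>\hat\lambda$ of $B$, which is impossible. Hence $\hat u$ is the top eigenvector of $S$.

\medskip
The worst-case value of $\E\ip{\tilde u}u^2$ is at most its average under the prior. By Steps 2 and 3 and \eqref{eq:equality}, this average is at most $q(\lambda,\theta_0)+o(1)$, uniformly in $\tilde u$. Finally, $q(\lambda,\theta_0)\to q(\lambda,\theta)$ as $\theta_0\uparrow\theta_1$. \qed

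\section{Proof of Theorem \ref{thm:detect}(b)}\label{app:detect}

We may assume that $n$ is even; otherwise add a zero row and column to the construction in dimension $n-1$. Rescale so that $\theta^2=1+n^{-2}$. Then $\lambda$ tends to a limit $\lambda_\infty$ with $(K-1)\lambda_\infty^2<1$. Fix $\chi$ and $\epsilon>0$ with
\begin{equation}\label{eq:chi}
\chi>1+\lambda_\infty^2,\qquad K(1-\epsilon)/\chi>K-1.
\end{equation}

\paragraph{Step 1: the two hypotheses.} Let $\mathbb Q$ be the uniform law on symmetric orthogonal matrices of trace zero, and let $g_1,\dots,g_K$ be independent standard normal variables. Under the null hypothesis, take
\[
M_a=Q_a+\frac{g_a}nI,\qquad Q_a\sim\mathbb Q\text{ independently}.
\]
Under the alternative, draw $u$ uniformly from the sphere. Draw the $Q_a$ independently from $\mathbb Q$ conditioned on $u^\top Q_au=t$, where $t=\lambda(1-1/n)$, and take
\[
M_a=Q_a+\frac{g_a+\lambda}nI.
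\]
Given $u$, the matrix $Q_a$ is a fixed matrix conjugated by a Haar rotation fixing $u$. Its trace is zero, so its mean is $\lambda uu^\top-(\lambda/n)I$. Hence $\E[M_a\mid u]=\lambda uu^\top$. Under both hypotheses, $Q_a^2=I$ gives $\E H_a^2\preceq(1+n^{-2})I$. Also, $H_a$ is an $O(1)$-Lipschitz function of a Haar rotation and of $g_a/\sqrt n$. So Assumption~\ref{as:H} holds with a universal $\Lambda$.

Let $\mathbb P_0$ and $\mathbb P_1$ be the two laws of $(Q_a,g_a)_{a\le K}$, with $u$ integrated out. We show that $d\mathbb P_1/d\mathbb P_0$ has bounded second moment. Then $\mathbb P_1(\mathcal E)\le C\,\mathbb P_0(\mathcal E)^{1/2}$ for every event $\mathcal E$, which proves the theorem. The shift of the $g_a$ contributes the factor $e^{K\lambda^2}$, so it remains to treat the $Q_a$.

\paragraph{Step 2: the second moment.} Condition instead on $u^\top Q_au\in\mathcal I=[t,t+h]$. At fixed $n$, the resulting law converges weakly to the one above as $h\downarrow0$. The $\chi^2$ divergence is weakly lower semicontinuous, so it suffices to find a bound that is uniform in $n$ and in small $h$.

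Let $p_{\mathcal I}=\mathbb Q(u^\top Qu\in\mathcal I)$. The likelihood ratio is $p_{\mathcal I}^{-K}\,\mathbb P_u(u^\top Q_au\in\mathcal I\text{ for all }a)$. With $u,u'$ independent and uniform, its second moment is
\begin{equation}\label{eq:second}
\E_{u,u'}\Big[\frac{\mathbb Q(u^\top Qu\in\mathcal I,\ u'^\top Qu'\in\mathcal I)}{p_{\mathcal I}^2}\Big]^K
=\int_{-1}^1\frac{f(z)^K}{f_0(z)^{K-1}}\,dz.
\end{equation}
Here $f_0(z)=c_n(1-z^2)^{(n-3)/2}$, with $c_n\asymp\sqrt n$, is the density of $z=\ip u{u'}$. The function $f$ is its conditional density given that $u^\top Qu$ and $u'^\top Qu'$ both lie in $\mathcal I$. The identity is Bayes' rule.

\paragraph{Step 3: the conditional density.} By rotation invariance we may fix $Q=\operatorname{diag}(I_{n/2},-I_{n/2})$. Condition also on the values $s,s'\in\mathcal I$ of the two quadratic forms. Then
\[
z=A_1z_1+A_2z_2,\qquad A_1=\tfrac12\sqrt{(1+s)(1+s')},\qquad A_2=\tfrac12\sqrt{(1-s)(1-s')},
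\]
where $z_1,z_2$ are independent with density $c_{n/2}(1-z_i^2)^{(n-6)/4}$. We have $A_1\ge1/2$ and $A_1+A_2\le1$. For large $n$ and small $h$, also $2(A_1^2+A_2^2)=1+ss'\le\chi$. Convexity and Cauchy--Schwarz give, for each $j\ge1$,
\[
z^{2j}\le\big(A_1|z_1|^j+A_2|z_2|^j\big)^2\le\frac\chi2\big(z_1^{2j}+z_2^{2j}\big).
\]
Dividing by $j$ and summing over $j$ yields
\[
(1-z_1^2)(1-z_2^2)\le(1-z^2)^{2/\chi}.
\]
Apply this to the fraction $1-\epsilon$ of the exponent in the convolution formula for the density of $z$. After averaging over $s,s'$, we get
\[
f(z)\le2c_{n/2}^2(1-z^2)^{\frac{(1-\epsilon)(n-6)}{2\chi}}\int_{-1}^1(1-z_2^2)^{\frac{\epsilon(n-6)}4}dz_2
\le C_\epsilon\sqrt n\,(1-z^2)^{\frac{(1-\epsilon)(n-6)}{2\chi}}.
\]
By \eqref{eq:chi}, for large $n$ the integral in \eqref{eq:second} is at most $C\sqrt n\int_{-1}^1(1-z^2)^{cn}dz$ for some $c>0$. This is bounded, which completes the proof. \qed

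\end{document}
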